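\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corr}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\title[Schauder estimates for cone metrics]
{Schauder estimates for cone metrics by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Song sharpened Donaldson's Schauder estimate for the flat cone metric on
$\mathbb{C}^n$ to a pointwise estimate for Dini continuous data. We give a short
proof of their theorem. Each derivative to be estimated is expanded in a
telescoping series of finite differences of the solution, taken parallel to the
singular set, and the terms are controlled by two explicit barriers. The only
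result quoted is the interior $C^{1,\mu}$ estimate for the Euclidean Laplacian
with bounded right hand side.
\end{abstract}

\maketitle

\section{Introduction}

K\"ahler--Einstein metrics with cone singularities along a divisor are governed
by singular complex Monge--Amp\`ere equations, whose study goes back to Yau
\cite{Y}. To deform such a metric one needs a Schauder estimate for the
Laplacian of the flat model cone. Donaldson \cite{D} obtained one from an
expansion of the Green's function.

Several other proofs are now known. Guo and Song \cite{GS1} adapted the
perturbation method of Wang \cite{W} and found the modulus of continuity of the
second derivatives for Dini continuous data; normal crossing divisors are
treated in \cite{GS2}. Gui and Yin \cite{GY} use expansions of bounded harmonic
functions, and they also reach higher derivatives and large cone angles. De
Borbon and Edwards \cite{dBE} classify the homogeneous subquadratic harmonic
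functions on products of cones and run a Campanato iteration. The estimates in
the last two papers are stated for H\"older data. Our purpose is to prove the
Dini estimate of \cite{GS1} by more elementary means.

Let $s=(s_1,\dots,s_{2n-2})$ be the real and imaginary parts of
$z_1,\dots,z_{n-1}$, and put $r=|z_n|^\beta$ and $\theta=\arg z_n$. The model
metric and its Laplacian are
\[
g_\beta=|ds|^2+dr^2+\beta^2r^2d\theta^2,\qquad
\Delta_\beta=\sum_{j=1}^{n-1}\frac{\partial^2}{\partial z_j\partial\bar z_j}
+\beta^{-2}\Lambda,\qquad
\Lambda=|z_n|^{2-2\beta}\frac{\partial^2}{\partial z_n\partial\bar z_n}.
\]
The cone angle along $\Ss=\{z_n=0\}$ is $2\pi\beta$. We write $d_\beta$ for the
distance of $g_\beta$ and $B_\beta(p,R)$ for its open balls, and we study the
equation
\begin{equation}\label{eq}
\Delta_\beta u=f\quad\text{in } B_\beta(0,1)\setminus\Ss .
\end{equation}

\begin{definition}
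Off $\Ss$, let $D=(D_1,\dots,D_{2n})$, where $D_i=\partial_{s_i}$ for
$i\le 2n-2$, $D_{2n-1}=\partial_r$ and $D_{2n}=r^{-1}\partial_\theta$.
\end{definition}

The following is \cite[Theorem 1.1]{GS1}.

\begin{theorem}[Guo--Song]\label{main}
Let $\frac12<\beta<1$. Let $f$ be Dini continuous on $B_\beta(0,1)$, with modulus
\[
\omega(t)=\sup\{|f(x)-f(x')| : x,x'\in B_\beta(0,1),\ d_\beta(x,x')<t\}.
\]
Let $u\in C^2(B_\beta(0,1)\setminus\Ss)$ be a bounded solution of \eqref{eq},
and put $M=\sup|u|$. Then for all $p,q\in B_\beta(0,\frac12)\setminus\Ss$, with
$d=d_\beta(p,q)$,
\begin{equation}\label{est1}
\begin{split}
&\sum_{i,j=1}^{2n-2}|D_iD_ju(p)-D_iD_ju(q)|+|\Lambda u(p)-\Lambda u(q)|\\
&\qquad\le C\Big(dM+\int_0^d\frac{\omega(t)}{t}\,dt
+d\int_d^1\frac{\omega(t)}{t^2}\,dt\Big)
\end{split}
\end{equation}
and
\begin{equation}\label{est2}
\begin{split}
&\sum_{i=2n-1}^{2n}\sum_{j=1}^{2n-2}|D_iD_ju(p)-D_iD_ju(q)|\\
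&\qquad\le C\Big(d^{\frac1\beta-1}M+\int_0^d\frac{\omega(t)}{t}\,dt
+d^{\frac1\beta-1}\int_d^1\frac{\omega(t)}{t^{1/\beta}}\,dt\Big),
\end{split}
\end{equation}
where $C$ depends only on $n$ and $\beta$.
\end{theorem}

For H\"older data this gives Donaldson's estimate, with the dependence on the
exponent found in \cite[Corollary 1.1]{GS1}. Let $C^{0,\alpha}_\beta$ be the
H\"older space of $d_\beta$. The norm $\|u\|_{C^{2,\alpha}_\beta}$ is the sum of
the sup norms of $u$ and $Du$ and the $C^{0,\alpha}_\beta$ norms of $\Lambda u$
and of $D_iD_ju$ for $i\le 2n$, $j\le 2n-2$, all taken off $\Ss$.

\begin{corr}\label{holder}
If in addition $f\in C^{0,\alpha}_\beta(B_\beta(0,1))$ with
$0<\alpha<\frac1\beta-1$, then
\[
\|u\|_{C^{2,\alpha}_\beta(B_\beta(0,1/2))}\le C(n,\beta)\Big(M+
\frac{\|f\|_{C^{0,\alpha}_\beta(B_\beta(0,1))}}
{\alpha\,(\frac1\beta-1-\alpha)}\Big).
\]
\end{corr}

The proof in \cite{GS1} compares $u$ with solutions of Dirichlet problems on
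shrinking balls. These solutions are constructed by smoothing the metric, their
derivatives are bounded with the Cheng--Yau gradient estimate and the Riesz
representation formula, and the balls are recentered according to their distance
from $\Ss$.

We start instead from the observation that every derivative in Theorem
\ref{main} contains a direction tangent to $\Ss$, except for $\Lambda u$, which
can be read off from the equation. Translations in such a direction commute with
$\Delta_\beta$, so the pieces of $u$ at the dyadic scales can be taken to be
finite differences of $u$ itself. One barrier shows that these pieces are small
(\S\ref{tan}). A second barrier gives a $C^{1,\frac1\beta-1}$ estimate for
bounded right hand sides (\S\ref{trans}). The theorem follows by applying this
estimate to each piece and adding. No auxiliary equation is solved, and no
Green's function, expansion of harmonic functions or compactness argument is
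needed. The Euclidean $C^{2,\alpha}$ estimate is not used either.

The argument gives slightly more than is stated: for all terms other than
$\Lambda u$, only the modulus of continuity of $f$ in directions parallel to
$\Ss$ enters. We do not discuss the heat equation or the range
$\beta\le\frac12$, which are the subject of separate results in \cite{GS1}.

Several of the ideas are borrowed. Bounding finite differences by the maximum
principle, with the increments as new variables, is the method of Brandt
\cite{B}; see also \cite{K} and \cite[\S3.4]{GT}, where the comparison of a
solution with its reflection appears as well. Lemma \ref{third} is an instance
of this method. Schauder estimates in a distinguished set of directions are
known for uniformly elliptic equations from the work of Dong and Kim
\cite{DK1,DK2} and of Tian and Wang \cite{TW}. The use of $\log r$ in the
maximum principle is as in \cite{GS1}, and the final dyadic summation is as in
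\cite{W}.

\section{Elliptic Schauder estimates}

\subsection{Notations}

We put $\mu=\frac1\beta-1\in(0,1)$. Constants $C$ depend only on $n$ and
$\beta$. We identify $z$ with $x=(s,r\cos\theta,r\sin\theta)\in\R^{2n}$, and we
use $|\cdot|$, $\nabla$ and $\Delta$ in the Euclidean sense. The frame $D$ is
orthonormal for the Euclidean metric. From the form of $g_\beta$,
\begin{equation}\label{dist}
\beta|p-q|\le d_\beta(p,q)\le|p-q|,\qquad
|(s,r)(p)-(s,r)(q)|\le d_\beta(p,q).
\end{equation}
In particular $B_\beta(0,R)$ is the Euclidean ball $B_R$. We set
$B_R^*=B_R\setminus\Ss$. Equation \eqref{eq} reads $Lu=4f$, where
\[
L=4\Delta_\beta=\Delta_s+\partial_r^2+r^{-1}\partial_r
+(\beta r)^{-2}\partial_\theta^2 .
\]

For a unit vector $e$ parallel to $\Ss$, define
\[
T_hw(x)=w(x+he),\qquad \delta_h=T_h-1 .
\]
These operators commute with $L$ and $D$. (If $n=1$ there is no such $e$, and
Theorem \ref{main} needs only the last paragraph of \S\ref{proof}.) The
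tangential modulus of $f$ is
\[
\omega_0(t)=\sup\{|f(x)-f(x')| : x,x'\in B_1^*,\ x-x'\in\Ss,\ |x-x'|\le t\}.
\]
We have $\omega_0\le\omega$ because $f$ is continuous, and
$\omega_0(2t)\le2\omega_0(t)$ by taking midpoints. Finally, we fix
\[
a=\tfrac1{64},\qquad h_k=2^{-k}a,\qquad
E_k=\omega_0(h_k)+h_k^2M\qquad(k\ge0).
\]

\subsection{The maximum principle}

We quote one classical fact. If $v$ and its distributional Laplacian $\Delta v$
are bounded on a Euclidean ball $B\subset\R^{2n}$ of radius $\rho$, then $v$ is
$C^{1,\mu}$ on the concentric ball $\frac12B$ of half the radius, and
\begin{equation}\label{eucl}
\rho\sup_{\frac12B}|\nabla v|+\rho^{1+\mu}[\nabla v]_{C^{\mu}(\frac12B)}
\le C\Big(\sup_B|v|+\rho^2\sup_B|\Delta v|\Big).
\end{equation}
This follows by mollification from \cite[Theorem 3.9]{GT}, which is itself
proved by the maximum principle.

The next lemma allows us to ignore $\Ss$ when comparing bounded functions.

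\begin{lemma}\label{mp}
Let $\Omega\subset\{r<1\}$ be a bounded open subset of $\R^{2n}\times\R^l$,
$l\ge0$. Let $\cL$ be a second order, possibly degenerate, elliptic operator on
$\{r>0\}$ with $\cL1=\cL\log r=0$. Let $W$ and $\Phi$ be bounded and continuous
on $\overline\Omega\cap\{r>0\}$ and $C^2$ in $\Omega\cap\{r>0\}$. If
\[
|\cL W|<-\cL\Phi\ \text{ in }\Omega\cap\{r>0\},\qquad
|W|\le\Phi\ \text{ on }\partial\Omega\cap\{r>0\},
\]
then $|W|\le\Phi$ in $\Omega\cap\{r>0\}$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ the function $\pm W-\Phi+\epsilon\log r$ tends to $-\infty$ as
$r\to0$, so it attains a maximum on $\overline\Omega\cap\{r>0\}$. It is a strict
subsolution, so the maximum lies on $\partial\Omega$ and is at most $0$. Now let
$\epsilon\to0$.
\end{proof}

\subsection{Tangential estimates}\label{tan}

A bound on $Lw$ does not make the second differences of $w$ of size $h^2$, but
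it does so for the third differences.

\begin{lemma}\label{third}
Let $\frac1{10}<R\le1$ and $w\in C^2(B_R^*)$. Suppose that $|w|\le K$ and that
the oscillation of $Lw$ on each segment parallel to $e$ is at most $K$. Then
\[
|\delta_h^3w|\le CKh^2\quad\text{on } B^*_{R-1/10},\qquad 0<h\le a.
\]
\end{lemma}

\begin{proof}
We may take $K=1$. Fix $p\in B^*_{R-1/10}$, and let $s_0,r_0$ be the coordinates
of $x_0=p+\frac32he$. For $y\in\R^3$ put
\begin{gather*}
\psi=|s-s_0|^2+(r-r_0)^2+|y|^2,\qquad
\Omega=\{(x,y):\psi<a^2,\ y_1,y_2,y_3>0\},\\
W(x,y)=\sum_{\sigma\in\{\pm1\}^3}\sigma_1\sigma_2\sigma_3\,
w\big(x+(\sigma\cdot y)e\big).
\end{gather*}
On $\overline\Omega$, the point $x$ and the arguments of $w$ have norm at most
$|p|+6a<R$. We have $|W|\le8$. Since $W$ is odd in each $y_i$, it vanishes when
some $y_i=0$.

Also $\partial_{y_i}^2W=\partial_e^2W$ for each $i$. Hence the degenerate
elliptic operator
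\[
\cL=L-\partial_e^2+\tfrac13\Delta_y
\]
satisfies $|\cL W|=|LW|\le4$. Next, $\cL\psi=4n-2r_0/r\le4n$. For
$b=(y_1y_2y_3)^{2/3}$, the inequality of arithmetic and geometric means gives
\[
\cL b=-\tfrac2{27}\,b\,\big(y_1^{-2}+y_2^{-2}+y_3^{-2}\big)\le-\tfrac29 .
\]
So Lemma \ref{mp} applies to $\Phi=8a^{-2}\psi+Ab$, once $A=A(n)$ is chosen with
$\frac29A>32na^{-2}+4$. At the point $x=x_0$,
$y=(\frac h2,\frac h2,\frac h2)$ of $\Omega$ we have $W=\delta_h^3w(p)$,
$\psi=\frac34h^2$ and $b=\frac14h^2$. The lemma follows.
\end{proof}

\begin{corr}\label{sixth}
For all $k\ge0$ we have $|\delta_{h_k}^6u|\le CE_kh_k^2$ on $B^*_{4/5}$.
\end{corr}

\begin{proof}
Write $h=h_k$ and $w=\delta_h^3u$, and note that
$h\,\omega_0(2)\le2\omega_0(h)$. Using Lemma \ref{third} for $u$, we find on
$B^*_{9/10}$ that
\[
|w|\le Ch^2\big(M+\omega_0(2)\big)\le CE_k,\qquad
|Lw|=4|\delta_h^3f|\le16\,\omega_0(h).
\]
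Now apply Lemma \ref{third} to $w$.
\end{proof}

We recover the derivatives of $u$ from its sixth differences by truncating the
classical formula $h\partial_e=\log T_h$ of numerical differentiation.

\begin{prop}\label{series}
There are functions $w_{m,k}\in C^2(B^*_{7/10})$, for $m=1,2$ and $k\ge0$, such
that
\begin{equation}\label{pieces}
|w_{m,k}|\le CE_kh_k^2,\qquad |Lw_{m,k}|\le CE_k,
\end{equation}
and such that at every point of $B^*_{7/10}$
\begin{equation}\label{sum}
\partial_e^2u=\sum_{k\ge0}h_k^{-2}w_{2,k},\qquad
D\partial_eu=\sum_{k\ge0}h_k^{-1}Dw_{1,k}.
\end{equation}
\end{prop}

\begin{proof}
Let $P_m(X)$ be the Taylor polynomial of degree $5$ of $(\log X)^m$ at $X=1$.
Since $(\log X)^m=2^{-m}(\log X^2)^m$, we have
\[
P_m(X)-2^{-m}P_m(X^2)=Q_m(X)(X-1)^6
\]
for a polynomial $Q_m$ of degree at most $4$. Define
\[
w_{m,0}=P_m(T_{h_0})u,\qquad
w_{m,k}=Q_m(T_{h_k})\,\delta_{h_k}^6u\quad(k\ge1).
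\]
The first bound in \eqref{pieces} is clear for $k=0$, as $h_0$ is a fixed
number. For $k\ge1$ it follows from Corollary \ref{sixth}, because
$4h_k<\frac1{10}$. The second bound holds because both $P_m$ and $Q_m(X)(X-1)^6$
are divisible by $X-1$, so that $Lw_{m,k}$ is a fixed linear combination of
translates of $\delta_{h_k}f$.

Since $T_{h_k}^2=T_{h_{k-1}}$, the partial sums telescope:
\[
\sum_{k=0}^Nh_k^{-m}w_{m,k}=h_N^{-m}P_m(T_{h_N})u .
\]
Now $P_m(X)$ is $(X-1)^m$ times a polynomial with value $1$ at $X=1$. Hence
$h^{-m}P_m(T_h)v\to\partial_e^mv$ pointwise as $h\to0$, for every
$v\in C^m(B_1^*)$. We obtain \eqref{sum} by taking $v=u$ when $m=2$, and
$v=D_iu$ when $m=1$.
\end{proof}

\subsection{Transversal estimates}\label{trans}

The exponent $\mu$ comes from the following proposition, which requires no
continuity estimate for the right hand side.

\begin{prop}\label{grad}
Let $R>2h>0$, and let $w\in C^2(B_R^*)$ satisfy $|w|\le Kh^2$ and $|Lw|\le K$.
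Then for all $p,q\in B^*_{R-2h}$, with $d=d_\beta(p,q)$,
\[
|Dw(p)|\le CKh,\qquad |Dw(p)-Dw(q)|\le CKh\,(d/h)^\mu .
\]
\end{prop}

\begin{proof}
Replacing $w$ by $w(hx)/(Kh^2)$, we may take $K=h=1$. Let $\bar w(s,r)$ be the
average of $w$ over $\theta$. We treat $\bar w$ and $v=w-\bar w$ separately.

\smallskip
\noindent\emph{Step 1: the average.}
Off $\Ss$ we have $\Delta\bar w=L\bar w=\overline{Lw}$, which is bounded by $1$.
This Euclidean equation holds across $\Ss$ in the sense of distributions. To see
this, multiply a test function by $\chi_\epsilon=\chi(\epsilon\log r)$, where
$\chi$ is smooth, $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. As
$\epsilon\to0$ we have $\chi_\epsilon\to1$ off $\Ss$. The error terms tend to
$0$, because $\bar w$ is bounded while $\nabla\chi_\epsilon=O(\epsilon/r)$ and
$\Delta\chi_\epsilon=\epsilon^2r^{-2}\chi''(\epsilon\log r)$ are $O(\epsilon)$
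in $L^1(B_R)$.

By \eqref{eucl} on unit balls, $\|\nabla\bar w\|_{C^\mu(B_{R-1})}\le C$. The
vector $D\bar w$ depends only on $(s,r)$, and it equals $\nabla\bar w$ where
$\theta=0$. In view of \eqref{dist}, both estimates hold for $\bar w$.

\smallskip
\noindent\emph{Step 2: decay of $v$.}
We claim that
\begin{equation}\label{decay}
|v|\le C\min(r,1)^{1+\mu}\quad\text{on } B^*_{R-1}.
\end{equation}
This is clear where $r\ge1$. Fix $s_0$ with $|s_0|<R-1$ and an angle $\theta_0$,
and put $\psi=|s-s_0|^2+r^2$. On the half ball
$\Omega=\{\psi<1,\ 0<\theta<\pi\}$ consider
\[
W=w(s,r,\theta_0+\theta)-w(s,r,\theta_0-\theta).
\]
Then $|W|\le2$, $|LW|\le2$, and $W=0$ for $\theta=0,\pi$. The function
$\eta=\operatorname{Im}z_n=r^{1+\mu}\sin\theta$ satisfies $0<\eta<1$ and
$L\eta=0$ in $\Omega$. Since $1<2\beta<2$, we have $\eta\ge\eta^{2\beta}$ and
\[
L\eta^{2\beta}=2\beta(2\beta-1)\,\eta^{2\beta-2}\,\beta^{-2}r^{2\mu}
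=2(1-\mu)(\sin\theta)^{2\beta-2}\ge2(1-\mu).
\]
As $L\psi=4n$, the function
\[
\Phi=2\psi+\frac{4n+2}{1-\mu}\,(\eta-\eta^{2\beta})
\]
satisfies $L\Phi\le-4$, and Lemma \ref{mp} gives $|W|\le\Phi$. At $s=s_0$ this
yields $|W|\le Cr^{1+\mu}$. Any two distinct angles can be written as
$\theta_0\pm\theta$ with $0<\theta<\pi$. So for $r<1$ the oscillation of
$w(s_0,r,\cdot)$ is at most $Cr^{1+\mu}$, which proves \eqref{decay}.

\smallskip
\noindent\emph{Step 3: derivatives of $v$.}
Let $\rho=\min(r(p),1)$, and rotate so that $\theta(p)=0$. On the sector
$|\theta|<\pi/(2\beta)$ use the coordinates
$(s,r\cos\beta\theta,r\sin\beta\theta)$. In these coordinates $g_\beta$ is
Euclidean, $L=\Delta$, and $B_\beta(p,\rho)\subset B^*_{R-1}$ is a round ball.
On this ball $|Lv|\le2$, and $|v|\le C\rho^{1+\mu}$ by \eqref{decay}. Thus
\eqref{eucl} gives $|\nabla v|\le C\rho^\mu$ and $[\nabla v]_{C^\mu}\le C$ on
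$B_\beta(p,\rho/2)$. There the coefficients of the $D_i$ are bounded by $1$ and
have Lipschitz constant at most $2/\rho$. Hence $|Dv(p)|\le C\rho^\mu$, and if
$d<\rho/2$ then
\[
|Dv(p)-Dv(q)|\le Cd^\mu+C\rho^{\mu-1}d\le Cd^\mu .
\]
If $d\ge\rho/2$, then $\min(r(q),1)\le\rho+d\le3d$, and so
$|Dv(p)|+|Dv(q)|\le Cd^\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

Let $p,q\in B^*_{1/2}$ be distinct, so that $0<d<1$. By \eqref{pieces},
Proposition \ref{grad} applies to $w=w_{m,k}$ with $R=\frac7{10}$, $h=h_k$ and
$K=CE_k$. Moreover $|w(p)-w(q)|\le2d\sup_{B^*_{1/2}}|Dw|$. This follows from
\eqref{dist} by integrating along the segment $[p,q]$, which misses $\Ss$ after
an arbitrarily small change of $q$. Therefore
\begin{align*}
h_k^{-2}\,|w_{2,k}(p)-w_{2,k}(q)|&\le CE_k\min(1,d/h_k),\\
h_k^{-1}\,|Dw_{1,k}(p)-Dw_{1,k}(q)|&\le CE_k\min(1,d/h_k)^\mu .
\end{align*}
For $t\in[h_k,2h_k]$ we have $\omega_0(h_k)\le\omega_0(t)$ and
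$d/h_k\le2d/t$. So for $\gamma\in\{1,\mu\}$,
\begin{align*}
\sum_{k\ge0}E_k\min(1,d/h_k)^\gamma
&\le d^\gamma M\sum_{k\ge0}h_k^{2-\gamma}
+C\int_0^1\min(1,d/t)^\gamma\,\frac{\omega_0(t)}{t}\,dt\\
&\le C\Big(d^\gamma M+\int_0^d\frac{\omega_0(t)}{t}\,dt
+d^\gamma\int_d^1\frac{\omega_0(t)}{t^{1+\gamma}}\,dt\Big).
\end{align*}
We insert these bounds in \eqref{sum} and recall that $\omega_0\le\omega$. The
case $\gamma=\mu$, with $e$ a coordinate vector, is \eqref{est2}. The case
$\gamma=1$ bounds $|\partial_e^2u(p)-\partial_e^2u(q)|$ by the right hand side
of \eqref{est1}, for every unit vector $e$ parallel to $\Ss$. By polarization
the same bound holds for $D_iD_ju$ with $i,j\le2n-2$.

It remains to treat
\begin{equation}\label{lambda}
\Lambda u=\beta^2\big(f-\tfrac14\Delta_su\big).
\end{equation}
The term $\Delta_su$ has just been estimated. For $f$, cut $[p,q]$ into four
equal parts. By \eqref{dist}, the endpoints of each part are at
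$d_\beta$-distance at most $d/(4\beta)<d/2$. Hence
\[
|f(p)-f(q)|\le4\,\omega(d/2)\le\frac4{\log2}\int_{d/2}^d\frac{\omega(t)}t\,dt ,
\]
and \eqref{est1} follows. \qed

\subsection{Proof of Corollary \ref{holder}}

Let $F=\|f\|_{C^{0,\alpha}_\beta(B_1)}$, so that $\omega(t)\le Ft^\alpha$. The
right hand sides of \eqref{est1} and \eqref{est2} are then at most
\[
Cd^\alpha\Big(M+\frac F\alpha+\frac F{\mu-\alpha}\Big)
\le Cd^\alpha\Big(M+\frac{F}{\alpha(\mu-\alpha)}\Big).
\]
This bounds the H\"older seminorms. On $B^*_{1/2}$, Propositions \ref{series}
and \ref{grad} give
\[
|D\partial_eu|\le C\sum_{k\ge0}E_k\le C(M+F/\alpha),
\]
and \eqref{lambda} gives the same bound for $|\Lambda u|$. Finally, Proposition
\ref{grad} with $w=u$, $R=1$ and $h=\frac14$ gives $|Du|\le C(M+F)$. \qed

\begin{thebibliography}{DK2}

\bibitem[B]{B} A. Brandt, \emph{Interior estimates for second-order elliptic
differential (or finite-difference) equations via the maximum principle}, Israel
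J. Math. \textbf{7} (1969), 95--121.

\bibitem[dBE]{dBE} M. de Borbon and G. Edwards, \emph{Schauder estimates on
products of cones}, Comment. Math. Helv. \textbf{96} (2021), 113--148.

\bibitem[D]{D} S. K. Donaldson, \emph{K\"ahler metrics with cone singularities
along a divisor}, in Essays in Mathematics and its Applications, Springer, 2012,
49--79.

\bibitem[DK1]{DK1} H. Dong and S. Kim, \emph{Partial Schauder estimates for
second-order elliptic and parabolic equations}, arXiv:1005.1429.

\bibitem[DK2]{DK2} H. Dong and S. Kim, \emph{Partial Schauder estimates for
second-order elliptic and parabolic equations: a revisit}, arXiv:1502.00886.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[GY]{GY} Y. Gui and H. Yin, \emph{Schauder estimates on smooth and
singular spaces}, arXiv:1803.05081.

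\bibitem[GS1]{GS1} B. Guo and J. Song, \emph{Schauder estimates for equations
with cone metrics, I}, arXiv:1612.00075.

\bibitem[GS2]{GS2} B. Guo and J. Song, \emph{Schauder estimates for equations
with cone metrics, II}, Anal. PDE \textbf{17} (2024), 757--830.

\bibitem[K]{K} B. F. Knerr, \emph{Parabolic interior Schauder estimates by the
maximum principle}, Arch. Rational Mech. Anal. \textbf{75} (1980), 51--58.

\bibitem[TW]{TW} G. Tian and X.-J. Wang, \emph{Partial regularity for elliptic
equations}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 899--913.

\bibitem[W]{W} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic
equations}, Chinese Ann. Math. Ser. B \textbf{27} (2006), 637--642.

\bibitem[Y]{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math.
\textbf{31} (1978), 339--411.

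\end{thebibliography}

\end{document}
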